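\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\h}{{\mathfrak h}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Global classification of the spectra of multi-component
evolution equations with one higher symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the linear parts of the symmetries of evolution equations of
any order, with any number of components, which have a diagonal linear part
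with distinct non-zero eigenvalues and admit one non-degenerate higher
symmetry. One configuration at orders $2$ and $5$ has to be excluded. The
recurrent three-wave resonances of such an equation form root systems with a
regular automorphism, and weight systems of irreducible representations. It
follows that one symmetry implies infinitely many unless there is a transient
resonance, as in Bakirov's example. The main tool is an algebra built from the
residues of the formal linearizing transformation.
\end{abstract}

\section{Introduction}
To classify integrable equations
\begin{equation}\label{eq}
u^i_t=a_iu^i_n+F^i(u,u_1,u_2,\ldots),\qquad i=1,\ldots,N,
\end{equation}
globally means to do so without fixing the order $n$. Here $u_k$ is the $k$-th
space derivative of $u=(u^1,\ldots,u^N)$, the $F^i$ have no constant or linear
terms, and integrable means having infinitely many generalized symmetries.
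Two questions come first. Which orders and eigenvalues can the symmetries
have? And when does one symmetry guarantee infinitely many?

For $N=1$ both were answered by Sanders and Wang \cite{SW}. For $N=2$, van der
Kamp \cite{K} classified the equations with infinitely many approximate
symmetries of degree~2, that is, symmetries modulo cubic terms. His list has
new entries at every order, and he did not treat the conditions of higher
degree. The strongest subsequent results known to us also concern $N=2$.
For odd $n$, Mikhailov, Novikov and Wang \cite{MNW} arrange the approximately
integrable equations in 24 spectral classes, and prove that such an equation is
integrable once it has a non-trivial symmetry. They also list the homogeneous
hierarchies starting at order 3 or 5, among which affine Lie algebras of rank
two appear. Shi \cite{Shi} proved a one-symmetry theorem for the linear part
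$(u_4,-v_4)$.

Some restriction is needed in any such theorem. Fokas \cite{F} conjectured that
$N$ symmetries imply infinitely many. But Bakirov's system has exactly one higher
symmetry \cite{BSW}, and there is a two-component system with exactly two
\cite{KS}.

We answer the two questions for all $N$ and all $n\geq2$, up to one explicitly
described obstruction. Divide the symbol of the quadratic part of (\ref{eq}) by
the corresponding $\G$-function. A pole of the quotient at which none of the three
wave numbers vanishes is a {\em resonance}. It has two input components and one
output component, and we draw an arrow from each input to the output. The resonance
is {\em recurrent} if one can get from the output back to one of the inputs along
arrows, and {\em transient} otherwise. Suppose that (\ref{eq}) has one higher
symmetry, subject to the non-degeneracy hypothesis (H) of section~\ref{sym}. We
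prove the following.
\begin{itemize}
\item The recurrent resonances are the relations root $+$ root $=$ root in
root systems with a regular automorphism, and the relations weight $+$ root $=$
weight in irreducible representations (Theorem~\ref{structure}).
\item The linear parts of the symmetries are given by a formula in these data.
Further conditions come from transient resonances only (Theorem~\ref{spectrum}).
\item Without transient resonances there are infinitely many non-degenerate
symmetries (Corollary~\ref{fokas}).
\end{itemize}
These are statements about exact symmetries. We assume neither approximate
integrability, nor conservation laws, nor homogeneity of the nonlinear terms, and
the proofs use none of the diophantine results on which \cite{SW,K,MNW} rely. We
do not list the nonlinear terms of the equations, and we do not cover vanishing
eigenvalues or eigenvalues that coincide in both the equation and the symmetry.

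Several ideas are borrowed. Testing integrability on the resonances of a
perturbation series goes back to Zakharov and Schulman \cite{ZS}. In affine Toda
field theory, three-point couplings are described by root systems \cite{D}, and
the cancellation of poles is a known constraint on them \cite{DP}. The use of
nested contours to turn residues into commutators is standard for vertex algebras
\cite{Kac}.

\section{Symmetries and spectrum}\label{sym}
We work with formal sums $Q=Q^0+Q^1+\cdots$, where $Q^t$ is an $N$-tuple of
complex polynomials in the $u^i_k$, homogeneous of degree $t+1$. The Lie bracket
is $[P,Q]=Q'[P]-P'[Q]$, with the prime denoting the Fr\'echet derivative, and $Q$
is a {\em symmetry} of $u_t=K$ if $[K,Q]=0$. If
$Q^0=(q_1u^1_k,\ldots,q_Nu^N_k)$, we say that $Q$ has {\em order} $k$ and
{\em eigenvalues} $q_i$. It is {\em non-degenerate} if no $q_i$ is zero. The
following hypothesis is in force throughout.
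\begin{itemize}
\item[(H)] $K$ has order $n\geq2$ and eigenvalues $a_i\neq0$. It has a symmetry
$S$ of order $m\geq2$, $m\neq n$, with eigenvalues $c_i\neq0$. The $N$ pairs
$(a_i,c_i)$ are distinct. If $\{n,m\}=\{2,5\}$, no two components have opposite
eigenvalues at order 2 and equal eigenvalues at order 5.
\end{itemize}
The {\em spectrum} of $K$ is the sequence of vector spaces
\[
\Sigma_k=\{q\in\C^N: K\text{ has a symmetry of order $k$ with eigenvalues }q_i\},
\qquad k\geq2.
\]
By Lemma~\ref{lin} below, a symmetry is determined by its linear part. So if $K$
is homogeneous for some positive weights of the $u^i$, as in \cite{MNW,Shi}, these
symmetries are homogeneous too, and hence they are polynomials.

\section{Symbols and formal linearization}
An {\em argument} is a pair $(i,x)$, consisting of a {\em type}
$i\in\{1,\ldots,N\}$ and a variable $x$. Let $A=\{(i_a,x_a)\}$ be a finite set of
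arguments, and put $x_A=\sum x_a$. Substitute
$u^i_k=\sum_{a:\,i_a=i}\epsilon_ax_a^k$ in the $j$-th component of a formal sum
$F$. The coefficient of $\prod\epsilon_a$ is the {\em symbol} $F^j(A)$. Up to
integer factors this is the transformation of Gel'fand and Diki{\u\i} \cite{GD}.
It identifies formal sums with families of polynomials that are symmetric in their
arguments.

For a partition of $A$ into blocks $A_1,\ldots,A_s$ write
\[
F^j(U(A_1),\ldots,U(A_s))=\sum_{l_1,\ldots,l_s}
F^j\big((l_1,x_{A_1}),\ldots,(l_s,x_{A_s})\big)\prod_{b}U^{l_b}(A_b).
\]
The symbol of the composition $F\circ U$ is the sum of these expressions over all
partitions. The symbol of $F'[P]$ is the sum of $F^j(P(B),A\setminus B)$ over the
non-empty subsets $B$ of $A$. Both formulas make sense for rational symbols.
Associativity, the chain rule and the invertibility of a series with identity
linear part are formal consequences of them, and so remain valid.

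If $Q$ has order $k$ and eigenvalues $q_i$, then $[Q^0,F]$ has symbols
$\G^j_Q(A)F^j(A)$, where
\[
\G_Q^j(A)=\sum_a q_{i_a}x_a^k-q_jx_A^k .
\]
For $|A|\geq2$ the polynomial $\G^j_K(A)$ contains mixed monomials, so it is not
zero. Hence there is a unique series $U$, with rational symbols and identity
linear part, such that
\begin{equation}\label{rec}
\G_Q^j(A)\,U^j(A)=\sum_{s\geq2}Q^j(U(A_1),\ldots,U(A_s))
\end{equation}
holds for $Q=K$. The sum is over the partitions with at least two blocks. For
$|A|=2$ we have $U^j(A)=K^j(A)/\G^j_K(A)$.

\begin{lemma}\label{lin}
For every $k$ and $q$ there is exactly one series $Q$ with rational symbols, of
order $k$ and with eigenvalues $q_i$, that commutes with $K$. It satisfies
(\ref{rec}), and any two such series commute.
\end{lemma}
\begin{proof}
Equation (\ref{rec}) says $U'[Q^0]=Q\circ U$, that is, $U$ transforms the vector
field $Q^0$ into $Q$. Define $Q$ by this relation. Since diagonal linear fields
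commute, so do their transforms. If two series commute with $K$ and have the same
linear part, the lowest term of their difference is annihilated by $\G_K$, so the
difference is zero.
\end{proof}
In particular (\ref{rec}) holds for $Q=S$, and $q\in\Sigma_k$ iff all symbols of
$Q$ are polynomials.

\section{Common divisors of $\G$-functions}
Two types $i,i'$, possibly equal, are {\em conjugate} if
$a_i+(-1)^na_{i'}=c_i+(-1)^mc_{i'}=0$. By (H) a type has at most one conjugate.

\begin{lemma}\label{easy}
Let $|A|=2$. Then $x_1$, $x_2$ and $x_1+x_2$ divide $\G_K^j(A)$ at most once. If
$x_1$ divides both $\G^j_K(A)$ and $\G^j_S(A)$, then $i_2=j$. If $x_1+x_2$ divides
both, then $i_1$ and $i_2$ are conjugate. For $|A|\geq4$, $\G^j_K(A)$ and
$\G^j_S(A)$ are coprime.
\end{lemma}
\begin{proof}
For $|A|=2$, evaluate the functions and their first derivatives on the three
lines. In general put $x_0=-x_A$. Then $\G^j_K(A)$ is the restriction of a form
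$\sum f_ax_a^n$, with all $f_a\neq0$, to the hyperplane $\sum x_a=0$. At a singular
point of the projective hypersurface it defines, $f_ax_a^{n-1}$ is independent of
$a$. So there are finitely many singular points, and no coordinate vanishes at any
of them. If $|A|\geq4$, two factors would meet in infinitely many singular points.
Thus $\G_K$ is irreducible. So is $\G_S$, and their degrees differ.
\end{proof}

The cubic case is settled by a local computation on a coordinate line. For the
linear part $(u_4,-v_4)$, arguments of this kind occur in \cite[Section 6]{Shi}.

\begin{proposition}\label{cubic}
Let $|A|=3$. Up to a permutation of the arguments, the only possible common
irreducible divisor of $\G^j_K(A)$ and $\G^j_S(A)$ is $x_1+x_2$. It is one iff
$i_1,i_2$ are conjugate and $i_3=j$.
\end{proposition}
\begin{proof}
The last statement follows by substitution. For the first we may assume $n<m$.
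Write $\G_K=\sum_{a=0}^3f_ax_a^n$ and $\G_S=\sum_{a=0}^3g_ax_a^m$ on the projective
plane $\sum x_a=0$, and let $C$ be a common component of the two curves. As seen
above, both curves are smooth wherever a coordinate vanishes.

Suppose two coordinates, say $x_1$ and $x_2$, vanish at a point of $C$. On the line
$x_1+x_2=0$ the form $\G_S$ is then a multiple of $x_1^m$. So this line meets $C$
at that point with multiplicity at least $m>\deg C$, and $C$ is the line. From now
on assume that no two coordinates vanish simultaneously on $C$.

Choose $p=(0,p_1,p_2,p_3)\in C$. The two curves have the same tangent at $p$, so
there is $\kappa\neq0$ with
\begin{equation}\label{tang}
W_a:=f_ap_a^n=\kappa g_ap_a^m\neq0\quad(a=1,2,3),\qquad W_1+W_2+W_3=0.
\end{equation}

Let $n\geq3$. With a local parameter $t$ on $C$ write $x_a=p_ae^{y_a(t)}$ for
$a=1,2,3$, where $y_a(0)=0$ and $y_3=0$. As $x_0=O(t)$, we have
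\[
\sum W_ay_a+\frac k2\sum W_ay_a^2=O(t^3)\qquad\text{for }k=n,m.
\]
So both sums are $O(t^3)$, and at $t=0$ we get
$W_1y_1'+W_2y_2'=W_1(y_1')^2+W_2(y_2')^2=0$. Since $W_1W_2(W_1+W_2)\neq0$, this
gives $y_1'=y_2'=0$, which is impossible for a local parameter.

Let $n=2$. Then $C$ is rational, of degree $d\leq2$, and we parametrize it by
pairwise coprime polynomials $x_a(t)$ of degree $d$. They satisfy
$\sum g_ax_a^m=0$. Any three of the $x_a^m$ are linearly independent, by Fermat's
theorem for polynomials. The Wronskians of the four triples are therefore non-zero
and proportional, and their degree is at most $3md-6$. A root of $x_a$ of
multiplicity $e$ is a root of the Wronskian of multiplicity at least $me-2$. If
$x_0x_1x_2x_3$ has $\nu$ distinct roots, we find
\[
md+6\leq2\nu\leq8d.
\]
Hence $d=2$, $m\leq5$ and $\nu\geq6$. So some coordinate, say $x_0$, vanishes at
two distinct points $p,p'$ of $C$. By (\ref{tang}) we may scale $p'$ so that
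$p'_a=\theta_ap_a$ with $\theta_a^{m-2}=1$. If two of the $\theta_a$ were equal, all
three would be, because $\sum p_a=\sum p'_a=0$. So they are distinct. This forces
$m=5$, and then $p$ and $p'$ are proportional to $(\theta_a)$ and $(\theta_a^2)$.
Substituting these points gives $f_1=f_2=f_3$ and $g_1=g_2=g_3$. For $m=5$ we have
$\nu=8$, so the same applies to every coordinate. Thus all $f_a$ are equal, and all
$g_a$ are equal. This says that the types $i_1$ and $j$ have opposite eigenvalues
at order 2 and equal eigenvalues at order 5, contrary to (H).
\end{proof}

\section{Necessary and sufficient conditions}
In this section the spectrum is reduced to finitely many linear conditions. The
passage to higher degrees is that of the implicit function theorem of \cite{SW}.
Two-component versions of the reduction are in \cite{MNW,Shi}.

\begin{lemma}\label{line}
Let $|A|=3$, with $i_1,i_2$ conjugate and $i_3=j$, and put $\sigma=x_1+x_2$. Then
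$U^j(A)$ has at most a simple pole along $\sigma=0$. If $Q$ is as in
Lemma~\ref{lin}, with $k\geq2$ and with polynomial quadratic symbols, then
$\G^j_Q(A)U^j(A)-Q^j(A)$ is regular along $\sigma=0$.
\end{lemma}
\begin{proof}
By (\ref{rec}) the difference is a sum over three partitions. The only term that
can be singular along $\sigma=0$ is
\[
T_Q=\sum_l\big(q_l\sigma^k+q_jx_3^k-q_j(\sigma+x_3)^k\big)\,
U^j\big((l,\sigma),(j,x_3)\big)\,U^l\big((i_1,x_1),(i_2,x_2)\big).
\]
By Lemma~\ref{easy} each factor $U$ has at most a simple pole. So
$T_Q=-kq_jx_3^{k-1}Z/\sigma+O(1)$, with a function $Z(x_1,x_3)$ that does not depend
on $Q$. For $Q=K,S$ the symbol $Q^j(A)$ is a polynomial, and
$\G^j_Q(A)=k(q_{i_1}x_1^{k-1}-q_jx_3^{k-1})\sigma+O(\sigma^2)$. Therefore
\[
\lim_{\sigma\to0}\sigma^2U^j(A)
=\frac{Z}{1-(a_{i_1}/a_j)(x_1/x_3)^{n-1}}
=\frac{Z}{1-(c_{i_1}/c_j)(x_1/x_3)^{m-1}} .
\]
Since $n\neq m$ we have $Z=0$, which proves both statements.
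\end{proof}

\begin{lemma}\label{poles}
Every pole of $U^j(A)$ lies along a hyperplane $x_a=0$ or $x_a=rx_b$. A pole along
$x_a+x_b=0$ is simple. It occurs only if $i_a,i_b$ are conjugate and such a pole
already occurs, for these types, in a quadratic or cubic symbol.
\end{lemma}
\begin{proof}
For $|A|=2$ the denominator divides the binary forms $\G_K$ and $\G_S$, and
Lemma~\ref{easy} applies. Now use induction, with (\ref{rec}) for $Q=K$ and $Q=S$.
The factors $U(A_b)$ of a term depend on disjoint sets of variables, so the right
hand sides only have poles of the stated kind. New poles can arise only along a
common divisor of $\G_K$ and $\G_S$. By Lemma~\ref{easy} and
Proposition~\ref{cubic} these are the divisors treated in Lemma~\ref{line}.
\end{proof}

A {\em wave} is a pair $\alpha=(i,p)$ of a type and a {\em wave number}
$p\in\C^*$. We write $i_\alpha,p_\alpha$ for its entries and
$\lambda\alpha=(i,\lambda p)$ for its multiples. By (H) a wave is determined by its
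{\em degree}
\[
\chi(\alpha)=(p,a_ip^n,c_ip^m)\in\C^3 .
\]
The wave of degree $-\chi(\alpha)$, if it exists, is denoted $\bar\alpha$. Its type
is conjugate to $i_\alpha$.

\begin{definition}
There is a {\em resonance} $\alpha+\beta\to\gamma$ of order $e\geq1$ if
$p_\alpha+p_\beta=p_\gamma$ and $U^{i_\gamma}((i_\alpha,x_1),(i_\beta,x_2))$ has a
pole of order $e$ along the line $x_1/p_\alpha=x_2/p_\beta$. The {\em resonance
graph} has the types as vertices, and arrows $i_\alpha\to i_\gamma$,
$i_\beta\to i_\gamma$ for every resonance. A resonance is {\em recurrent} if the
graph has a directed path, possibly empty, from $i_\gamma$ to $i_\alpha$ or to
$i_\beta$. Otherwise it is {\em transient}. A wave $\alpha$ is {\em linked} if
$\bar\alpha$ exists and some symbol
$U^j((i_\alpha,x_1),(i_{\bar\alpha},x_2),\ldots)$ has a pole along $x_1+x_2=0$.
\end{definition}
Resonances are read off from $K^0$ and $K^1$, and up to scaling there are finitely
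many. Both $\G_K$ and $\G_S$ vanish at a resonance, so
$\chi(\alpha)+\chi(\beta)=\chi(\gamma)$.

\begin{proposition}\label{nsc}
Let $k\geq2$ and $q\in\C^N$, and put $\xi(i,p)=q_ip^k$. Then $q\in\Sigma_k$ iff
\begin{itemize}
\item[(i)] along the line of every resonance of order $e$, the corresponding
$\G_Q$ vanishes to order at least $e$, and
\item[(ii)] $\xi(\alpha)+\xi(\bar\alpha)=0$ for every linked wave $\alpha$.
\end{itemize}
For $e=1$, condition (i) reads $\xi(\alpha)+\xi(\beta)=\xi(\gamma)$.
\end{proposition}
\begin{proof}
The quadratic symbols of $Q$ are $\G_QU$. By Lemma~\ref{easy}, the poles of $U$
along $x_1=0$ and $x_2=0$ are always cancelled. So these symbols are polynomials
iff (i) holds, and (ii) holds whenever the link is due to a quadratic symbol.
Assume this.

As $Q$ commutes with $K$ and $S$, both $\G_K^j(A)Q^j(A)$ and $\G_S^j(A)Q^j(A)$ are
polynomials once all lower symbols of $Q$ are. So a cubic symbol can have poles
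only along the lines of Proposition~\ref{cubic}. By Lemma~\ref{line} it is regular
along such a line iff $U$ is regular or $\G_Q$ vanishes there. The vanishing of
$\G_Q$ is the equation in (ii). Moreover, a link that is not due to a quadratic
symbol comes from a pole along one of these lines, by the proof of
Lemma~\ref{poles}. Thus the cubic symbols are polynomials iff (ii) holds. In that
case all higher symbols are polynomials, by induction and Lemma~\ref{easy}.
\end{proof}

\section{The algebra of residues}
We first show that residues of $U$ factorize. Let $A$ consist of two or three
arguments $(i_a,p_az_a)$, where the $\alpha_a=(i_a,p_a)$ are fixed waves with
$p=\sum p_a\neq0$. Let $B$ be a further set of arguments. Denote by $\OO$ the ring
of rational functions that are regular at the generic point of the locus on which
all $z_a$ are equal. For $|A|=2$ a function is called {\em split} if it lies in
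$\OO$. For $|A|=3$ it is split if it is a sum of elements of the three rings
$\OO[(z_a-z_{a'})^{-1}]$. Split functions form an $\OO$-module.

\begin{lemma}\label{fact}
The symbol $U^l(A)$ is split unless $\chi(l,p)=\sum\chi(\alpha_a)$. The function
\[
Y=U^j(A,B)-\sum_lU^l(A)\,U^j((l,x_A),B)
\]
is always split.
\end{lemma}
\begin{proof}
By Lemma~\ref{poles}, a term of (\ref{rec}) in which $A$ is not contained in one
block is split. So $\G^l_K(A)U^l(A)$ and $\G^l_S(A)U^l(A)$ are split. If
$\chi(l,p)\neq\sum\chi(\alpha_a)$, one of these $\G$-functions is a unit of $\OO$.
This proves the first statement.

For empty $B$ we have $Y=0$. Otherwise apply (\ref{rec}) to $A\cup B$, drop the
split terms, and use induction on $|B|$ in the block containing $A$. Modulo split
functions this gives
\[
\G_K^j(A,B)U^j(A,B)\equiv\sum_lU^l(A)\,\G_K^j((l,x_A),B)\,U^j((l,x_A),B).
\]
Now $\G^j_K(A,B)=\G^l_K(A)+\G^j_K((l,x_A),B)$, the product $\G_K^l(A)U^l(A)$ is
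split, and $U^j((l,x_A),B)\in\OO$. Hence $\G_K^j(A,B)Y$ is split. On the locus
$z_a=z$ the polynomial $\G_K^j(A,B)$ contains the term $-na_jp\,z\,x_b^{n-1}$ for
$b\in B$. So it is a unit of $\OO$.
\end{proof}

For every wave $\alpha$ and every germ $f$ of a meromorphic function at $z=1$ we
introduce a {\em letter} $e_\alpha[f]$, which is linear in $f$ and has degree
$\chi(\alpha)$. On the tensor algebra of the letters define, for $1\leq j\leq N$
and $s\geq0$,
\[
\varphi_{j,s}\big(e_{\alpha_1}[f_1]\cdots e_{\alpha_l}[f_l]\big)
=\oint\!\cdots\!\oint U^j(A)\,x_A^s\prod_af_a(z_a)\frac{dz_a}{2\pi\sqrt{-1}} .
\]
Here $A=\{(i_{\alpha_a},p_{\alpha_a}z_a)\}$, and the contours are small circles
$|z_a-1|=r_a$ with $r_1>\cdots>r_l$. The empty word is sent to zero. By
Lemma~\ref{poles} the only nearby poles are $z_a=1$ and $z_a=z_b$, so only the
ordering of the radii matters.

Let $\UU$ be the quotient of the tensor algebra by the largest $\C^3$-graded
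two-sided ideal on which all $\varphi_{j,s}$ vanish. A homogeneous element $X$ is
zero in $\UU$ iff all $\varphi_{j,s}(yXy')$ vanish, for all words $y,y'$. Since the
linear part of $U$ is the identity,
\begin{equation}\label{nonzero}
e_\alpha[f]\neq0\text{ in }\UU\text{ whenever $f$ has a pole at $z=1$.}
\end{equation}

\begin{definition}
A resonance $\alpha+\beta\to\gamma$ of order $e$ gives a {\em short step} from
$\alpha$ to $\gamma$ with {\em label} $\beta$, and another from $\beta$ to $\gamma$
with label $\alpha$. There is a {\em long step} from $\alpha$ to $\gamma$, with
labels $\bar\alpha,\gamma$, if
\[
\Res_{z_1=z_2}U^{i_\gamma}\big((i_\alpha,p_\alpha z_1),
(i_{\bar\alpha},-p_\alpha z_2),(i_\gamma,p_\gamma z_3)\big)
\]
has a pole, of order $e\geq1$, along $z_2=z_3$. The {\em length} of a step is its
number of labels, and its {\em excess} is $e-1$. A {\em path} is a sequence of
consecutive steps, whose lengths and excesses are added.
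\end{definition}
Scaling maps steps to steps, and up to scaling there are finitely many.

\begin{proposition}\label{rel}
The following relations hold in $\UU$.
\begin{itemize}
\item[(a)] Let $p_\alpha+p_\beta\neq0$. If there is a resonance
$\alpha+\beta\to\gamma$, then $[e_\alpha[f],e_\beta[g]]=e_\gamma[D(f,g)]$.
Otherwise the commutator is zero.
\item[(b)] Let $p_\alpha+p_\beta=0$. If $\alpha$ is linked and $\beta=\bar\alpha$,
then $[e_\alpha[f],e_\beta[g]]=H_\alpha[fg]$ depends only on $fg$, and it is not
always zero. Otherwise the commutator is zero.
\item[(c)] If there is a long step from $\alpha$ to $\gamma$, then
$[H_\alpha[f],e_\gamma[g]]=e_\gamma[gD(f)]$. Otherwise the commutator is zero.
\end{itemize}
Here $D$ is a bidifferential operator in (a), and a differential operator in (c),
with holomorphic coefficients. Its total order is the excess $e-1$ of the step. Its
{\em leading coefficient}, that of $f^{(e-1)}$, is not identically zero.
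\end{proposition}
\begin{proof}
By Cauchy's theorem, the commutator of two adjacent letters replaces their two
integrations by $\oint dz_2\Res_{z_1=z_2}$. Likewise the double commutator in (c)
gives $\oint dz_3\Res_{z_2=z_3}\Res_{z_1=z_2}$.

In (b) the pole is simple or absent, by Lemma~\ref{poles}. If $\alpha$ is linked,
some symbol has a non-zero residue. Its Laurent expansion on the nested circles has
a non-zero coefficient, which is picked out by suitable powers of the $z_a-1$.

In (a) and (c) the residues annihilate split functions. By Lemma~\ref{fact} we may
therefore replace $U^j(A,B)$ by $U^{i_\gamma}(A)U^j((i_\gamma,x_A),B)$, where
$\gamma$ is the wave whose degree is that of the commutator, and by zero if there
is no such wave. In (a), change to the variables $t=z_1-z_2$ and $z=x_A/p_\gamma$.
The Jacobian is 1, and the integral becomes that of the single letter
$e_\gamma[D(f,g)]$, with
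\[
D(f,g)(z)=\Res_{t=0}\ U^{i_\gamma}(A)\,
f\Big(z+\frac{p_\beta}{p_\gamma}t\Big)\,g\Big(z-\frac{p_\alpha}{p_\gamma}t\Big).
\]
In (c) the first residue is at a simple pole, and it sets $x_A=p_\gamma z_3$. We
obtain the letter $e_\gamma[gD(f)]$, with
$D(f)(z_3)=\Res_{z_2=z_3}f(z_2)\Res_{z_1=z_2}U^{i_\gamma}(A)$. The properties of
$D$ are visible from these formulas.
\end{proof}

Consider a left-normed bracket
\begin{equation}\label{word}
[\cdots[[e_\alpha[f],e_{\beta_1}[g_1]],e_{\beta_2}[g_2]],\ldots,e_{\beta_l}[g_l]]
\end{equation}
whose wave numbers have non-zero sum. By Proposition~\ref{rel} it vanishes unless
$\beta_1,\ldots,\beta_l$ are the labels of a path from $\alpha$ to some wave
$\delta$. In that case it equals $e_\delta[Df]$ for a differential operator $D$.
The order of $D$ is at most the excess of the path. If all $g_a=1$, then $D\neq0$
and its order equals the excess. A non-zero differential operator maps some germ to
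a germ with a pole. So, by (\ref{nonzero}), $D$ is determined by the brackets
(\ref{word}).

\section{Closed paths}
Two waves are in the same {\em class} if each can be reached from the other by a
path, possibly empty. Scaling permutes the classes. A path between two waves of a
class stays inside that class.

\begin{proposition}\label{torsion}
If there is a path from $\alpha$ to $\lambda\alpha$, then $\lambda$ is a root of
unity and the path lies in one class. Every class is finite.
\end{proposition}
\begin{proof}
Suppose $\lambda$ is not a root of unity, and choose a group homomorphism
$\nu:\C^*\to\R$ with $\nu(\lambda)>0$. The steps modulo scaling form a finite graph
on the types. Let the {\em gain} of a step from $\beta$ to $\gamma$ be
$\nu(p_\gamma/p_\beta)$. Let $\rho>0$ be the largest ratio of gain to length over
the closed walks in this graph. It is attained on a simple cycle.

Let $d_i$ be the maximum of $\text{gain}-\rho\cdot\text{length}$ over the walks that
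end at $i$, and define the {\em height} of $(i,p)$ to be $\nu(p)-d_i$. A path of
length $l$ then raises the height by at most $l\rho$. Choose $C>0$ such that the
heights of the source, the labels and the target of any one step differ by at most
$C$.

Going round the optimal cycle many times, we get a path of large length $l$ from a
wave $\alpha_0$, of height $\eta$, to a wave $\delta$ of height $\eta+l\rho$. Its
bracket (\ref{word}) is non-zero for $g_a=1$ and suitable $f$. By the Jacobi
identity, a Lie monomial is a linear combination of left-normed brackets of the same
letters, all beginning with any one prescribed letter. We prescribe the last letter.
One of the resulting brackets is non-zero. So there is a path of length $l$ from
$\beta_l$ to $\delta$ on which $\alpha_0$ is a label.

Before the step carrying this label, the path descends from height at least
$\eta+l\rho-C$ to height at most $\eta+C$. This takes length at least $l\rho/C-2$.
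After that step it climbs from height at most $\eta+C$ to $\eta+l\rho$, which takes
length at least $l-C/\rho$. For large $l$ the sum exceeds $l$, a contradiction.

So $\lambda$ is a root of unity, and scaled copies of the given path lead back to
$\alpha$. Every such $\lambda$ is a product of the scale factors of simple cycles.
These generate a finite group, so a class contains finitely many waves of each type.
\end{proof}

\begin{proposition}\label{simple}
Every step inside a class has excess zero.
\end{proposition}
\begin{proof}
Suppose not. Then the largest ratio $\rho$ of excess to length, over the closed
paths in the class $\Delta$, is positive. Let $\alpha$ lie on a closed path attaining
it. For a word $y$ of $l$ letters and of degree zero, write the bracket
(\ref{word}) as $e_\alpha[D_yf]$. The order of $D_y$ is at most $l\rho$.

We claim that permuting the letters changes $D_y$ by an operator of order less than
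$l\rho$. The effect of exchanging two adjacent letters is found by replacing the
pair with its commutator. If this is a letter, we get a word of $l-1$ letters. If it
is $H_\beta[g]$, we move it to the end of the word. By
Proposition~\ref{rel}(c), passing a letter produces a word of $l-2$ letters, and at
the end $H_\beta[g]$ acts as multiplication by a function. This proves the claim.

Traverse the optimal path $M=|\Delta|+2$ times, with all $g_a=1$. Then $D_y$ has
order exactly $l\rho$, so every permutation of $y$ gives a non-zero operator. Some
label $\beta$ occurs at least $M$ times, and we put these letters first. The new word
again describes a closed path in $\Delta$. Hence the $M$ distinct vectors
$\chi(\alpha)+t\chi(\beta)$, $1\leq t\leq M$, lie in $\chi(\Delta)\cup\{0\}$, which
is impossible.
\end{proof}

\section{Root systems and weight systems}
Fix a class $\Delta$, and let $R$ be the finite set of labels of the steps inside
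$\Delta$. Only finitely many steps end in $\Delta\cup R$. Scaling by $\lambda$
replaces a leading coefficient $c(z)$ by a non-zero multiple of $c(\lambda z)$. So
we may assume that none of these leading coefficients vanishes at $z=1$. This is
harmless, since our conclusions will be invariant under scaling.

Let the letters $e_\beta[g]$, with $\beta$ arbitrary and $g$ holomorphic, act on
$\UU$ by commutators. Let $M$ be the submodule generated by the $e_\alpha[f]$, where
$\alpha\in\Delta$ and $f$ has at most a simple pole. By Proposition~\ref{simple},
the part of $M$ of degree $\chi(\alpha)$ consists of these $e_\alpha[f]$. Put
$\psi_\alpha(e_\alpha[f])=\Res_{z=1}f$, and let $\psi_\alpha$ vanish in the other
degrees. This is well defined by (\ref{nonzero}). Let $V$ be the quotient of $M$ by
the largest submodule on which all $\psi_\alpha$ vanish. It is a graded module.

Denote by $v_\alpha$ the image of $e_\alpha[(z-1)^{-1}]$ in $V$, and by $E_\beta$ the
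action of $e_\beta[1]$. The value of $\psi_\delta$ on a bracket (\ref{word}) is
\[
c\cdot\Res_{z=1}f\cdot\prod g_a(1),
\]
where the constant $c$ is non-zero iff the $\beta_a$ label a path from $\alpha$ to
$\delta$. These values determine $V$, and we read off the following.
\begin{itemize}
\item The letter $e_\beta[g]$ acts as $g(1)E_\beta$, and $E_\beta\neq0$ iff
$\beta\in R$.
\item $V=V_0\oplus\bigoplus_{\alpha\in\Delta}\C v_\alpha$, where the part $V_0$ of
degree zero is spanned by the vectors $E_{\bar\alpha}v_\alpha$. If $\Delta$ contains
no long step, then $V_0=0$.
\item Every $v_\alpha$ generates $V$, and $V_0$ contains no non-zero submodule.
\end{itemize}

\begin{lemma}\label{into}
Let $\gamma\in R$. For a short step from $\beta$ to $\gamma$ with label $\beta'$, the
commutator $[E_\beta,E_{\beta'}]$ is a non-zero multiple of $E_\gamma$. For a long
step from $\beta$ to $\gamma$, so is $[[E_\beta,E_{\bar\beta}],E_\gamma]$.
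\end{lemma}
\begin{proof}
Let Proposition~\ref{rel}(a) or (c) act on $V$, with $f=(z-1)^{e-1}$ and $g=1$. The
right hand side is a non-zero multiple of $E_\gamma$. The left hand side is $f(1)$
times the commutator.
\end{proof}

\begin{proposition}\label{semi}
The Lie algebra $\s$ generated by the $E_\beta$ is semisimple, or zero, and it acts
irreducibly on $V$. Its part $\h$ of degree zero is a Cartan subalgebra, and the
lines $\C E_\beta$, $\beta\in R$, are the root spaces.
\end{proposition}
\begin{proof}
Let $\mathfrak t$ consist of the operators that act on each graded part of $V$ by a
linear function of the degree. It normalizes $\s$. A subspace invariant under
$\mathfrak t+\s$ is graded, so it is $0$ or $V$ by the last item above. A linear Lie
algebra acting irreducibly is the sum of its derived algebra, which is semisimple,
and a centre consisting of scalars \cite[19.1]{H}. The derived algebra is $\s$,
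because $E_\beta\in[\mathfrak t,\s]$ and $\mathfrak t$ is abelian. This proves the
first statement.

By Proposition~\ref{rel} we have $\s=\h\oplus\bigoplus_{\beta\in R}\C E_\beta$. Each
line $\C E_\beta$ is stable under $\h$. So $[\h,\h]$ commutes with the generators and
is zero, and $\h$ acts diagonally on $\s$. The grading by wave number is a
derivation, hence equal to $\operatorname{ad}t$ for some $t\in\s$. As wave numbers
are non-zero, the centralizer of $t$ is $\h$. Thus $t\in\h$, and $\h$ is its own
centralizer. So it is a Cartan subalgebra.
\end{proof}

An automorphism of a root system is {\em regular} \cite{Sp} if it has an eigenform
that vanishes on no root. We will use that a function on a root system, which is odd
and respects all relations $\alpha+\beta=\gamma$ among roots, extends to a linear
map. This follows by induction on the height of a positive root.

\begin{theorem}\label{structure}
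Assume (H). Every class $\Delta$ is of one of the following two kinds.
\begin{enumerate}
\item A {\em root class} is identified with an irreducible reduced root system. Its
waves are linked, and $\bar\alpha$ is the root opposite to $\alpha$. The resonances
with output in $\Delta$ are exactly the relations $\alpha+\beta=\gamma$ among roots.
The scalings that preserve $\Delta$ are the powers of a root of unity $\zeta$, of
order $h$ say, and $\zeta$ acts as a regular automorphism $w$ of order $h$. The wave
number is a linear form $p$ with $p\circ w=\zeta p$.
\item A {\em weight class} is identified with the set of weights of an irreducible
representation with one-dimensional weight spaces. The root system of the Lie
algebra is a union $R_1\cup\cdots\cup R_s$ of root classes, $s\geq0$. The resonances
with the output and an input in $\Delta$ are exactly the relations weight $+$ root
$=$ weight.
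\end{enumerate}
The resonances listed here have order one, and they are precisely the recurrent
ones.
\end{theorem}
\begin{proof}
For any class $\Delta$, identify $R$ with the root system of $\s$. By
Proposition~\ref{rel}, opposite roots are linked waves $\beta,\bar\beta$, and a
relation $\beta+\beta'=\gamma$ among roots is a resonance. By Lemma~\ref{into},
every resonance with output in $R$ is such a relation.

Let $R'$ be an irreducible component of $R$. By Lemma~\ref{into}, a step ending in
$R'$ starts in $R'$. For $\beta,\gamma\in R'$, the vector $E_\gamma$ lies in the ideal
generated by $E_\beta$, so there is a path from $\beta$ to $\gamma$. Hence $R'$ is a
class. We call the classes arising in this way root classes. Their linear structure
does not depend on $\Delta$, because it is determined by the resonances and by
conjugation. The scalings preserving the finite set $R'$ form a finite cyclic group.
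Its generator acts by an odd map respecting the relations among roots, hence by an
automorphism $w$. For the same reason $p$ is linear, and it vanishes on no root.

Now let $\Delta$ not be a root class. Then $\Delta\cap R=\emptyset$. The target of a
long step is one of its labels, so $\Delta$ contains no long step, and $V_0=0$. The
$v_\alpha$ form a basis of weight vectors. Their weights are distinct, because
$\mathfrak t$ separates them and $\mathfrak t$ lies in the sum of $\h$ and the
scalars. A resonance $\alpha+\beta\to\gamma$ with $\alpha,\gamma\in\Delta$ exists iff
$E_\beta v_\alpha$ is a non-zero multiple of $v_\gamma$. As the weight spaces are
one-dimensional, each $\beta$-string spans an irreducible $\mathfrak{sl}_2$-module.
So this happens iff the weights of $v_\gamma$ and $v_\alpha$ differ by the root
$\beta$.

The listed resonances have order one by Proposition~\ref{simple}. With
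$\alpha+\beta\to\gamma$ the list contains $\gamma+\bar\beta\to\alpha$, so they are
recurrent. Conversely, by Proposition~\ref{torsion} the output of a recurrent
resonance lies in the class of one of its inputs.
\end{proof}

\begin{lemma}\label{dual}
If one wave of a weight class $\Delta$ is linked, then all are, and
$\bar\Delta=\{\bar\alpha:\alpha\in\Delta\}$ is a weight class. Every resonance
$\alpha+\beta\to\gamma$ with $\alpha,\gamma\in\Delta$ is then accompanied by a
resonance $\bar\gamma+\beta\to\bar\alpha$.
\end{lemma}
\begin{proof}
Take such a resonance with $\gamma$ linked. By Proposition~\ref{rel} there are $f,g$
for which
\[
[[e_\alpha[f],e_\beta[1]],e_{\bar\gamma}[g]]
=[[e_\alpha[f],e_{\bar\gamma}[g]],e_\beta[1]]
+[e_\alpha[f],[e_\beta[1],e_{\bar\gamma}[g]]]
\]
is non-zero. The first term on the right would need a resonance
$\alpha+\bar\gamma\to\bar\beta$. There is none, since $\bar\beta$ lies in a root class
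and $\alpha$ does not. So the second term is non-zero. Hence
$\bar\gamma+\beta\to\bar\alpha$ is a resonance, and $\alpha$ is linked.

Following steps backwards, we find that all waves of $\Delta$ are linked and that
$\bar\Delta$ lies in a single class. That class is not a root class, since root
classes are closed under conjugation. By symmetry it equals $\bar\Delta$.
\end{proof}

\section{Global classification of spectra}
A {\em datum of order $k$} assigns a linear form $\xi_\Delta$ to each root class, and
a number $b_\Delta$ to each weight class, in such a way that for all
$\lambda\in\C^*$
\begin{equation}\label{datum}
\xi_{\lambda\Delta}(\lambda\alpha)=\lambda^k\xi_\Delta(\alpha),\qquad
b_{\lambda\Delta}=\lambda^kb_\Delta,\qquad
b_{\bar\Delta}=-b_\Delta\ \text{ if $\Delta$ is linked.}
\end{equation}
Up to scaling there are at most $N$ classes. Each root class, taken up to scaling,
contributes the eigenspace $\{\xi:\xi\circ w=\zeta^k\xi\}$. Each weight class, taken
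up to scaling and linking, contributes at most one dimension. The dimension of the
space of data is periodic in $k$.

A datum defines a function on waves by
\begin{equation}\label{xi}
\xi(\alpha)=\begin{cases}
\xi_\Delta(\alpha)&\text{if $\alpha$ is in a root class $\Delta$,}\\
b_\Delta+\sum_{t=1}^s\xi_{R_t}(\alpha_t)&\text{if $\alpha$ is in a weight class $\Delta$,}
\end{cases}
\end{equation}
where $\alpha_t$ is the component of the weight $\alpha$ in the span of $R_t$.

\begin{theorem}\label{spectrum}
Assume (H), and let $k\geq2$. The formula $q_i=\xi(i,1)$ identifies $\Sigma_k$ with
the space of those data of order $k$ that satisfy condition (i) of
Proposition~\ref{nsc} at the transient resonances. In particular, if there is no
transient resonance, every datum is the linear part of a symmetry, and these
symmetries commute.
\end{theorem}
\begin{proof}
Consider the functions $\xi$ on waves that are additive on recurrent resonances and
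odd on linked waves. By Theorem~\ref{structure}, on a root class these conditions
say that $\xi$ is linear.

On a weight class, additivity prescribes the increment of $\xi$ along every step, and
so determines $\xi$ up to a constant. The sum in (\ref{xi}) has these increments. Its
mean over $\Delta$ is zero, because $\s$ acts with trace zero. Hence $\xi$ has the
form (\ref{xi}), where $b_\Delta$ is its mean. If $\Delta$ is linked, then by
Lemma~\ref{dual} the sum $\xi(\alpha)+\xi(\bar\alpha)$ is constant on $\Delta$, and
therefore equal to $b_\Delta+b_{\bar\Delta}$. So oddness is the last condition in
(\ref{datum}).

On a weight class $\xi$ is determined by its increments and its mean. Thus the first
two conditions in (\ref{datum}) are equivalent to
$\xi(\lambda\alpha)=\lambda^k\xi(\alpha)$, that is, to $\xi(i,p)=q_ip^k$. Recurrent
resonances have order one, so the theorem follows from Proposition~\ref{nsc} and
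Lemma~\ref{lin}.
\end{proof}

\begin{corollary}\label{fokas}
If (H) holds and there is no transient resonance, then $K$ has non-degenerate
symmetries of infinitely many orders.
\end{corollary}
\begin{proof}
The wave number is additive and odd, so by the preceding proof it comes from a datum
of order 1. Choose representatives $\Delta$ of the classes up to scaling and linking.
There are finitely many $\lambda$ with $\lambda\Delta=\Delta$ or, for linked
$\Delta$, with $\lambda\Delta=\bar\Delta$. They are roots of unity, since
$\lambda^2\Delta=\Delta$. Let $L$ be a common multiple of their orders.

For $k\equiv1\bmod L$ keep the values of the datum on the representatives, and extend
them by (\ref{datum}). This is consistent, because $\lambda^k=\lambda$ for the
$\lambda$ above. By (\ref{xi}) every eigenvalue $q_i(k)$ is a fixed linear combination
of $k$-th powers of non-zero numbers. So is $q_1(k)\cdots q_N(k)$, and this product
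equals 1 at $k=1$. By Vandermonde's determinant it cannot vanish for all large
$k\equiv1\bmod L$.
\end{proof}

\begin{corollary}\label{irred}
Assume (H), let $N\geq2$, and suppose that the resonance graph is strongly connected.
Then $K$ is integrable. Up to scaling there is a single class. It is a root system
with $Nh$ roots and rank at most $3N$, and
\[
\Sigma_k\cong\{\xi:\xi\circ w=\zeta^k\xi\},\qquad q_{i_\alpha}=\xi(\alpha)/p(\alpha)^k .
\]
For given $N$ only finitely many pairs $(\Delta,w)$ are possible.
\end{corollary}
\begin{proof}
There are resonances, and all are recurrent, so there is a root class $\Delta$. No
resonance enters it from outside, so it contains waves of every type. Those of one
type form an orbit of $\zeta$, whence $|\Delta|=Nh$. It remains to bound the rank
$r$. The basic invariants of the Weyl group can be chosen to be eigenfunctions of $w$
\cite[Section 6]{Sp}. Their eigenvalues have order at most 3, as the order of a
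diagram automorphism is at most 3. One of them is non-zero at $p$, and its degree $d$
is at most the Coxeter number $|\Delta|/r$. Then $\zeta^d$ has order at most 3, so
$h\leq3|\Delta|/r$ and $r\leq3N$.
\end{proof}

Springer's tables \cite[Sections 5 and 6]{Sp} give the possible root classes with any
prescribed number of types. With at most three types, the pairs $(\Delta,h)$ are as
follows.
\begin{center}
\begin{tabular}{|c|l|}
\hline
types & $(\Delta,h)$\\
\hline
1 & $(A_1,2)$, $(A_2,6)$\\
2 & $(A_1,1)$, $(A_2,3)$, $(B_2,4)$, $(G_2,6)$, $(A_3,6)$, $(A_4,10)$, $(D_4,12)$\\
3 & $(A_2,2)$, $(A_3,4)$, $(B_3,6)$, $(C_3,6)$, $(D_4,8)$, $(A_5,10)$, $(A_6,14)$\\
\hline
\end{tabular}
\end{center}
For $(A_2,2)$ and $(A_3,4)$, the automorphism $w$ may lie inside or outside the Weyl
group.

\section{Concluding remarks}
For $N=1$ no resonance is transient. Theorem~\ref{spectrum} leaves symmetries at all
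orders, at the odd orders, or at the orders prime to 6, in agreement with \cite{SW}.
In the second row of the table, the first two entries give the spectra of the
nonlinear Schr\"odinger and Boussinesq equations. The other five correspond to the
five affine Lie algebras met in \cite{MNW}.

The results also show how the conditions of higher degree reduce the list of
\cite{K}. For instance, the bilinear divisor $y-r$ appears there with $r$ arbitrary.
If it is a pole of $U$, Proposition~\ref{torsion} forces $1+r$ to be zero or a root of
unity. In the other direction, the ratio $-1/2$ at order 3 was attributed in \cite{K}
to constraints of higher grading. In the class $(B_2,4)$ the short roots have wave
numbers $\iota^t$ and the long roots $(1+\iota)\iota^t$, where $\iota^2=-1$. The ratio
of the eigenvalues at odd order $k$ is therefore $(1+\iota^k)/(1+\iota)^k$, which is
$-1/2$ for $k=3$.

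Weight classes occur in triangular systems. The Korteweg--de Vries equation together
with its auxiliary linear problem,
\[
u_t=4u_3+6vu_1+3v_1u,\qquad v_t=v_3+6vv_1,
\]
has the resonance $(u,1)+(v,-2)\to(u,-1)$. The waves $(v,\pm2)$ form a root class
$A_1$, and $(u,\pm1)$ are the weights of its two-dimensional representation. By
(\ref{xi}), $\Sigma_k$ is spanned by $(2^{k-1},1)$ for odd $k$ and by $(1,0)$ for even
$k$.

Corollary~\ref{fokas} fails if transient resonances are allowed. Bakirov's system
$u_t=u_4+v^2$, $v_t=v_4/5$ satisfies (H) with $m=6$, and has no other higher symmetry
\cite{BSW}. The clause on orders 2 and 5 is needed as well. The system
$u_t=u_2+v^3$, $v_t=-v_2$ has no resonance at all. It has a symmetry with linear part
$(u_5,v_5)$, because $\sum x_a^2$ divides $\sum x_a^5$ on the plane
$x_0+x_1+x_2+x_3=0$. By the proof of Proposition~\ref{cubic}, it has no non-degenerate
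symmetry of any order $k\geq3$ other than 5.

Three problems remain. First, we have not proved that every configuration of classes
allowed by Theorem~\ref{structure} is realized by an equation. For root classes the
natural candidates are the generalized Drinfel'd--Sokolov hierarchies
\cite{DS,GHM,DF}, which are built from the same eigenspaces of regular elements.
Second, transient resonances lead to diophantine equations in the order $k$. For
$N=2$ those with infinitely many solutions are determined in \cite{K}, and we have not
attempted this for larger $N$. Third, if some of the pairs $(a_i,c_i)$ coincide, the
residues become matrices, and our arguments on closed paths do not apply as they
stand.

\end{document}
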